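\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\FMap}{FMap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Lk}{Lk}

\newtheorem{Main}{Theorem}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Prob}[Main]{Problem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{Homomorphisms from big mapping class groups to the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

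\begin{document}

\begin{abstract}
Whether the mapping class group of an infinite-type surface surjects onto the integers has been known only in special cases.
We decide this for every stable orientable surface, of any genus, by giving a formula for the first Betti number in terms of the orbits of ends.
In infinite genus we also compute the virtual first Betti number.
More generally, we describe the first integral cohomology whenever the end space obeys a weak cancellation law, which includes all surfaces with countably many ends.
The main step is to show that the homeomorphism group of such an end space is topologically generated by involutions up to an abelian quotient, given by \v Cech homology.
\end{abstract}

\maketitle

\section{Introduction}

In this article, $S$ is a connected, orientable, second-countable surface of infinite type and without boundary.
We write $\Map(S)$ for its mapping class group, $E$ for its space of ends, and $E_\infty\subset E$ for the closed set of nonplanar ends.
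The action on ends gives an exact sequence
\begin{equation}\label{eq:ses}
1\to\PMap(S)\to\Map(S)\to G\to 1,
\end{equation}
where $G$ is the group of homeomorphisms of the pair $(E,E_\infty)$.
The words \emph{orbit} and \emph{invariant} refer to $G$.
Cohomology has trivial integer coefficients, so $H^1(\,\cdot\,)=\Hom(\,\cdot\,,\Z)$, and a group is \emph{indicable} if it surjects onto $\Z$.

The group $H^1(\PMap(S))$ is well understood in positive genus.
Aramayona--Patel--Vlamis \cite{APV} showed that in genus at least two it is generated by homomorphisms counting the handles carried across a separating curve, and Domat--Plummer \cite{DP} settled genus one.
Much less is known about the full group.
Computing its low-dimensional cohomology is part of \cite[Problem 5.16]{AV}, and Abbott--Hoganson--Loving--Patel--Skipper \cite{AHLPS} single out as an important open question which full mapping class groups are indicable.

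The work to date treats particular families or constructs particular classes.
Calegari \cite{Cal} proved that the mapping class group of the sphere minus a Cantor set is perfect, and Field--Patel--Rasmussen \cite{FPR} proved finite generation of the abelianization for a family of related surfaces.
Indicable examples are listed in \cite{AHLPS}.
Homomorphisms that count ends of one type were used by Mann--Rafi \cite{MR} in their study of coarse geometry.
They were used by Baik \cite{Baik} to split a finite-index subgroup of $\Map(S)$ for tame surfaces, and by Bhat et al.\ \cite{Bhat} to do the same for homeomorphism groups of ordinals.

Our aim is to find all homomorphisms to $\Z$.
The answer is most explicit for the \emph{stable} surfaces of \cite{MR,BDR}, those in which all small clopen neighborhoods of any given end are homeomorphic (see Section~\ref{sec:stable}).
For a closed invariant set $D\subset E$, let $I(D)$ be the group of invariant locally constant functions $D\to\Z$ modulo constants, and let $k(D)$ be its rank.
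Thus $k(D)>0$ exactly when $D$ is the disjoint union of two nonempty closed invariant sets.
For an orbit $\tau$, let $\tau'$ be its set of accumulation points, and call $\tau$ \emph{discrete} if $\tau\cap\tau'=\varnothing$.

If $S$ is stable, the set $F$ of ends with finite orbit is finite.
Let $m$ be the number of finite orbits, let $z_1,\dots,z_r$ be the ends fixed by $G$, and let $p_i$ be the number of orbits $\tau$ with $\tau'=\{z_i\}$.
Put
\[
\ell(S)=\left(\binom m2-r\right)_{+}+(m-2)_+\sum_i p_i+\sum_{i<j}p_ip_j .
\]
Here $x_+=\max(x,0)$, ranks and counts lie in $\{0,1,\dots,\infty\}$, and $0\cdot\infty=0$.

\begin{Main}\label{thm:rank}
Let $S$ be stable, and let $\tau$ range over the discrete orbits.
\begin{enumerate}
\item If $S$ has positive genus, then $H^1(\Map(S))\cong\Z^{k(E_\infty)}\times\prod_\tau\Z^{k(\tau')}$.
\item If $S$ is planar, then the rank of $H^1(\Map(S))$ is $\ell(S)+\sum_\tau k(\tau')$.
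\end{enumerate}
\end{Main}

\begin{MainCor}\label{cor:indicable}
The mapping class group of a stable surface $S$ is indicable if and only if at least one of the following holds:
\begin{enumerate}
\item $E_\infty$ is the disjoint union of two nonempty closed invariant sets;
\item the same is true of $\tau'$ for some discrete orbit $\tau$;
\item $S$ is planar and $\ell(S)>0$.
\end{enumerate}
\end{MainCor}

The three cases come from three counts: the net number of handles carried from one invariant set toward another, the net number of ends of type $\tau$ so carried, and the total winding of ends around one another.
For example, suppose the punctures of $S$ accumulate at two ends, exactly one of which is nonplanar, and that there are no further ends.
Then $H^1(\Map(S))\cong\Z$, generated by a count of punctures.
If instead both of these ends are nonplanar, they lie in one orbit and $H^1(\Map(S))=0$.

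In the second example the counts reappear on a subgroup of index two.
In infinite genus this is the only way a finite-index subgroup can gain cohomology.
Let $\FMap(S)$ be the pointwise stabilizer of $F$, and define $k_F$ as we defined $k$, but using invariance under $\FMap(S)$.

\begin{Main}\label{thm:virtual}
Let $S$ be stable and of infinite genus.
For every finite-index subgroup $H$ of $\Map(S)$, the rank of $H^1(H)$ is at most
\[
k_F(E_\infty)+\sum_{\tau\ \mathrm{discrete}}k_F(\tau'),
\]
with equality if $H\leq\FMap(S)$.
In particular, $\Map(S)$ is virtually indicable if and only if this number is positive.
\end{Main}

We do not assume that $H$ is open; big mapping class groups can have discontinuous homomorphisms to countable groups \cite{Domat}.

Theorem~\ref{thm:rank} is deduced from two results that do not require stability.
The first reduces the problem to the end space.
A \emph{linking measure} is a finitely additive $\Z$-valued function $\mu$ on the clopen subsets of $E\times E$ that is symmetric and $G$-invariant, vanishes on all clopen subsets of some neighborhood of the diagonal, and satisfies $\mu(A\times E)=0$ for all clopen $A$.
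Linking measures form a group $\Lk(E)$.

\begin{Main}\label{thm:reduction}
Let $S$ be any surface.
\begin{enumerate}
\item If $S$ has positive genus, then $H^1(\Map(S))\cong H^1(G)\oplus I(E_\infty)$.
\item If $S$ is planar, there is an exact sequence
\[
0\to H^1(G)\to H^1(\Map(S))\xrightarrow{\ \lambda\ }\Lk(E),
\]
and the image of $\lambda$ contains $2\Lk(E)$.
\end{enumerate}
\end{Main}

The second is a structure theorem for $G$.
Without stability it is not enough to count individual ends, so we count homeomorphism types of clopen sets, in suitable Grothendieck groups.
Given a finite clopen partition $\cU$ of $E$, recording what is carried from each part to each other part defines a \emph{flux homomorphism}
\[
\Phi_\cU\colon G\to\Fl(\cU),
\]
whose target is a first \v Cech homology group with an explicit presentation (Section~\ref{sec:flux}).
Let $G_\cU$ be the subgroup preserving every part of $\cU$.
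Let $\Sigma$ be the subgroup generated by \emph{swaps}, the involutions that exchange two disjoint clopen sets and fix all other points.
Finally, call $E$ \emph{separative} if
\[
A\sqcup A\cong A\sqcup B\cong B\sqcup B\quad\Longrightarrow\quad A\cong B
\]
whenever $A$ and $B$ are finite disjoint unions of clopen subsets of $E$, with homeomorphisms respecting $E_\infty$.
Stable end spaces are separative, and so are countable ones, whether stable or not (Proposition~\ref{prop:separative}).

\begin{Main}\label{thm:structure}
If $E$ is separative, then for every $\cU$ the homomorphism $\Phi_\cU$ is surjective and its kernel is $\Sigma\, G_\cU$.
\end{Main}

In particular, the closure of $\Sigma$ is the common kernel of the flux homomorphisms, and $\Phi_\cU$ factors through the flux homomorphism of any finer partition.

\begin{MainCor}\label{cor:separative}
If $E$ is separative, then $H^1(G)\cong\varinjlim_\cU\Hom(\Fl(\cU),\Z)$.
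Hence $\Map(S)$ is indicable if and only if some $\Fl(\cU)$ is indicable, or $I(E_\infty)\neq0$, or $S$ is planar and $\Lk(E)\neq0$.
\end{MainCor}

\begin{proof}
A homomorphism $G\to\Z$ kills involutions.
It is continuous by a theorem of Dudley (Theorem~\ref{thm:dudley}), so it also kills some $G_\cU$.
Now apply Theorems~\ref{thm:structure} and~\ref{thm:reduction}.
\end{proof}

The use of Dudley's theorem to show that counting homomorphisms exhaust a first cohomology group is due to \cite{APV}.
The map $\Phi_\cU$ is a relative of Matui's index map for topological full groups \cite{Matui}, whose kernel and image were studied by Li \cite{Li} for minimal groupoids with comparison; the action of $G$ is usually far from minimal.
Separativity comes from ring theory \cite{AGOP}, where it allows invertible matrices to be diagonalized by elementary operations \cite{AGOR}.

Non-separative end spaces exist, by a theorem of Ketonen \cite{Ket}.
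For these, Theorem~\ref{thm:reduction} still holds and the flux homomorphisms are still defined, but we do not compute $H^1(G)$.

\begin{Prob}
Describe $H^1(G)$ when $E$ is not separative.
\end{Prob}

\section{Preliminaries}

For Theorem~\ref{thm:virtual} we need to allow finitely many ends to be \emph{marked}, each with its own label.
Homeomorphisms between sets of ends are always required to respect $E_\infty$ and the labels, and in the presence of marked ends $G$ and $\Map(S)$ are replaced by the subgroups fixing them.
All arguments not specific to planar surfaces apply verbatim in this generality.

\subsection{Mapping class groups}\label{sec:mcg}

Exactness of \eqref{eq:ses} follows from the classification of surfaces \cite{Ric}.
The three groups are Polish \cite{AV}, so the continuous surjection $\Map(S)\to G$ is open.
Both $\Map(S)$ and $G$ have a basis of identity neighborhoods consisting of open subgroups.
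Every open subgroup of $\Map(S)$ contains all classes supported outside some compact set, and every open subgroup of $G$ contains some $G_\cU$.

\begin{Thm}[Dudley \cite{Dud}]\label{thm:dudley}
Every homomorphism from a Polish group to $\Z$ is continuous.
\end{Thm}

We recall the handle count of \cite{APV}.
Let $\hat S$ be obtained from $S$ by filling in the planar ends, and let $D$ be a nonempty proper clopen subset of $E_\infty$.
Suppose that the curves $\gamma,\delta\subset\hat S$ each separate $D$ from $E_\infty\ssm D$.
Choose a compact connected subsurface $R$ containing both, each of whose complementary components is unbounded and has one boundary curve.
Let $d_D(\gamma,\delta)$ be the genus of the part of $R$ on the $D$-side of $\delta$, minus the corresponding genus for $\gamma$.
This does not depend on $R$.
Put $\varphi_D(f)=d_D(\gamma,f\gamma)$.

\begin{Thm}\label{thm:pure}
Let $T$ be the closure of the subgroup of $\PMap(S)$ generated by Dehn twists.
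\begin{enumerate}
\item \textup{\cite[Theorem 4]{PV}} If $S$ is planar, then $T=\PMap(S)$.
\item \textup{\cite[Corollary 7]{APV}} The group $\PMap(S)/T$ is abelian.
\item \textup{\cite[Theorem 4]{APV}, \cite[Theorem 1.1]{DP}} If $S$ has positive genus, then $1_D\mapsto\varphi_D$ induces a $\Map(S)$-equivariant isomorphism from $C(E_\infty,\Z)/\mathrm{constants}$ to $H^1(\PMap(S))$.
\end{enumerate}
\end{Thm}

Here $C(X,\Z)$ denotes the locally constant functions on $X$.
In (3) we have identified the free abelian group $C(E_\infty,\Z)/\mathrm{constants}$ with the separating homology of $\hat S$, as in \cite[Proposition 3.28]{DHK}.

\subsection{The type monoid}

Partitions are finite and have clopen parts, which may be empty.
For a clopen set $W\subset E$, let $G(W)$ be the group of elements of $G$ supported in $W$, and let $\Sigma(W)$ be the normal subgroup of $G(W)$ generated by its swaps.

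Let $M$ be the set of homeomorphism classes $[A]$ of finite disjoint unions of clopen subsets of $E$.
It is a commutative monoid under disjoint union.
We write $a\leq b$ if $b=a+c$ for some $c$.
Intersecting two partitions of one space shows that $M$ has \emph{refinement}: if $\sum a_i=\sum b_j$, there are $c_{ij}$ with $a_i=\sum_jc_{ij}$ and $b_j=\sum_ic_{ij}$.

Two distinct ends with homeomorphic pointed neighborhoods are exchanged by a swap.
So each point of a space representing $a\in M$ has a well-defined \emph{type}, which is an orbit.
Let $\supp a\subset E$ be the union of these orbits, an open invariant set, and write $\supp A$ for $\supp[A]$.
By compactness, $\supp t\subset\supp a$ if and only if $t\leq na$ for some $n$.
A standard reformulation of separativity \cite[Lemma 2.1]{AGOP} therefore reads
\begin{equation}\label{eq:sep}
a+t=b+t\ \text{ and }\ \supp t\subset\supp a\cap\supp b\quad\Longrightarrow\quad a=b.
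\end{equation}

For an open invariant set $O$, let $M(O)=\{a:\supp a\subset O\}$ and let $K(O)$ be its Grothendieck group.
Thus $a=b$ in $K(O)$ if and only if $a+t=b+t$ for some $t\in M(O)$.
Inclusions of open invariant sets induce homomorphisms between these groups.
They need not be injective, but we omit them from the notation.
If $O=O_1\cup\dots\cup O_n$, then by compactness each $a\in M(O)$ is a sum of elements $a_i\in M(O_i)$.

\begin{Lem}\label{lem:match}
If $\supp t\subset\supp a\cap\supp d$, there is $w\in M$ with $w\leq a$, $w\leq d$, and $\supp t\subset\supp w$.
\end{Lem}

\begin{proof}
By compactness, $t=t_1+\dots+t_n$ with every $t_j\leq a$ and $t_j\leq d$.
Start with $w=0$ and enlarge it once for each $j$, as follows.
Write $a=w+a'$ and $d=w+d'$.
Refinement gives $t_j=x+y$ with $x\leq w$ and $y\leq a'$, and then $y=x'+y'$ with $x'\leq w$ and $y'\leq d'$.
Now $w+y'$ is below both $a$ and $d$, and its support contains $\supp t_j$.
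\end{proof}

\subsection{Stable ends}\label{sec:stable}

\begin{Def}[\cite{MR}, in the form given in \cite{BDR}]
A clopen neighborhood $V$ of $x\in E$ is \emph{stable} if every clopen neighborhood of $x$ in $V$ is homeomorphic to $V$ by a homeomorphism fixing $x$.
An end is stable if it has a stable neighborhood, and $S$ and $E$ are stable if every end is.
\end{Def}

Smaller clopen neighborhoods of $x$ are then stable as well.
Hence a clopen set of stable ends has a partition into arbitrarily small stable neighborhoods.
Also, the stable neighborhoods of the points of an orbit $\tau$ all have the same class $s_\tau\in M$.

\begin{Lem}\label{lem:stable}
Let $O$ be an open invariant set of stable ends.
\begin{enumerate}
\item If $V$ is a stable neighborhood of $x$ and $y\in V\ssm\{x\}$, then $x\in(Gy)'$.
\item If $a\in M(O)$ and $\tau'$ meets $\supp a$, then $a+s_\tau=a$.
\item The group $K(O)$ is free abelian on the classes $s_\tau$ with $\tau\subset O$ and $\tau'\cap O=\varnothing$. The coefficient of such an $s_\tau$ in $a\in M(O)$ is the number $n_\tau(a)$ of points of type $\tau$. For all other $\tau\subset O$ we have $s_\tau=0$ in $K(O)$.
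\item The monoid $M(O)$ satisfies \eqref{eq:sep}.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), take the images of $y$ in smaller and smaller neighborhoods of $x$.
For (2), choose a stable neighborhood $V$ of a point $x\in\tau'\cap\supp a$ with $[V]\leq a$.
It contains a stable neighborhood $A$ of a point of $\tau$ with $x\notin A$, and $V\ssm A\cong V$.

The classes $s_\tau$ with $\tau\subset O$ generate $M(O)$, and by (2) they vanish in $K(O)$ when $\tau'$ meets $O$.
If $\tau'\cap O=\varnothing$, then $n_\tau$ is finite on $M(O)$, and by (1) it takes the value $1$ on $s_\tau$ and $0$ on the generators of other orbits.
This proves (3).

Under the hypotheses of \eqref{eq:sep}, $a$ and $b$ have the same support $P$ and agree in $K(P)$.
By (3) we can write $a=c+a_1$ and $b=c+b_1$, where $a_1$ and $b_1$ are sums of classes $s_\tau$ with $\tau'\cap P\neq\varnothing$.
By (2), $a=a+b_1=b+a_1=b$.
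\end{proof}

By (1), a stable neighborhood of $x$ contains no end with finite orbit other than possibly $x$.
So $F$ is finite when $S$ is stable, and $S$ remains stable after marking the points of $F$.

\begin{Prop}\label{prop:separative}
If all ends outside some countable closed set are stable, then $E$ is separative.
\end{Prop}

\begin{proof}
We use the extension theorem \cite[Theorem 4.5]{AGOP}: a refinement monoid is separative if it has an order ideal $J$ such that $J$ and the quotient by $J$ are separative.
(The quotient identifies $a$ and $b$ when $a+J$ meets $b+J$.)

The closure $Z$ of the set of unstable ends is countable and invariant.
By Lemma~\ref{lem:stable} and Zorn's lemma, there is a maximal open invariant set $O\supset E\ssm Z$ with $M(O)$ separative.
If $O\neq E$, the countable compact set $E\ssm O$ has an isolated point.
Let $\tau$ be its orbit.
Then $O\cup\tau$ is open and $n_\tau$ is finite on $M(O\cup\tau)$.
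If $n_\tau(a)=n_\tau(b)$, matching neighborhoods of the points of type $\tau$ gives $a=c+a_1$ and $b=c+b_1$ with $a_1,b_1\in M(O)$.
Thus $n_\tau$ identifies $M(O\cup\tau)/M(O)$ with $\Z_{\geq0}$.
So $M(O\cup\tau)$ is separative, contrary to maximality.
\end{proof}

\section{Counts and homomorphisms}\label{sec:flux}

In this section we construct three families of homomorphisms.
No assumption is made on the end space.

Let $\cO=(O_1,\dots,O_n)$ be a family of open invariant sets.
Let $C(\cO)$ be the abelian group generated by symbols $a\,e_{ij}$, additive in $a\in K(O_i\cap O_j)$, subject to
\begin{equation}\label{eq:triangle}
a\,e_{ij}+a\,e_{jk}=a\,e_{ik}\qquad\text{for }a\in K(O_i\cap O_j\cap O_k).
\end{equation}
Indices may repeat, so $a\,e_{ii}=0$ and $a\,e_{ji}=-a\,e_{ij}$.
Define
\[
\partial\colon C(\cO)\to\bigoplus_iK(O_i)\,e_i,\qquad\partial(a\,e_{ij})=a\,e_j-a\,e_i,
\]
and put $H(\cO)=\ker\partial$.
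This is the first homology of the \v Cech complex with terms $\bigoplus K(O_{i_0}\cap\dots\cap O_{i_p})$.
For a partition $\cU=(U_1,\dots,U_n)$ of a clopen set $W$, set
\[
\Fl(\cU)=H(\supp U_1,\dots,\supp U_n),\qquad G_\cU=G(U_1)\times\dots\times G(U_n).
\]

\begin{Prop}[Definition of $\Phi_\cU$]\label{prop:flux}
The formula
\[
\Phi_\cU(g)=\sum_{i,j}[U_i\cap g^{-1}U_j]\,e_{ij}
\]
defines a homomorphism $G(W)\to\Fl(\cU)$ that vanishes on $\Sigma(W)\,G_\cU$.
\end{Prop}

\begin{proof}
The $(i,j)$ coefficient is below both $[U_i]$ and $[U_j]$, so the sum makes sense.
The $i$th row and the $i$th column of the coefficient matrix both sum to $[U_i]$, so $\partial\Phi_\cU(g)=0$.
With $a_{ijk}=[U_i\cap g^{-1}U_j\cap(hg)^{-1}U_k]$, relation \eqref{eq:triangle} gives
\[
\Phi_\cU(hg)=\sum a_{ijk}e_{ik}=\sum a_{ijk}e_{ij}+\sum a_{ijk}e_{jk}=\Phi_\cU(g)+\Phi_\cU(h).
\]
The coefficient matrix is diagonal for $g\in G_\cU$ and symmetric for an involution, and in both cases the sum is zero.
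\end{proof}

\begin{Prop}\label{prop:genus}
If $D\subset E_\infty$ is a nonempty proper invariant clopen subset, then $\varphi_D$ extends to a homomorphism $\Map(S)\to\Z$.
\end{Prop}

\begin{proof}
The group $\Map(S)$ acts on the set of curves in $\hat S$ separating $D$ from $E_\infty\ssm D$, and it preserves $d_D$.
Since $d_D$ is a difference of genera,
\[
d_D(\gamma,fh\gamma)=d_D(\gamma,f\gamma)+d_D(f\gamma,fh\gamma)=d_D(\gamma,f\gamma)+d_D(\gamma,h\gamma).\qedhere
\]
\end{proof}

Now suppose that $S=S^2\ssm E$ is planar.
For a clopen set $A\subset E$, let $T_A$ denote a positive Dehn twist about a curve separating $A$ from $E\ssm A$, with $T_\varnothing=T_E=1$.
By the classification of surfaces, $T_A$ is well defined up to conjugacy.
The next construction integrates a winding number, as in the description of the Calabi invariant in \cite{GG}.

\begin{Prop}[Definition of $\varphi_\mu$]\label{prop:link}
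For each $\mu\in\Lk(E)$ there is a homomorphism $\varphi_\mu\colon\Map(S)\to\Z$ with $\varphi_\mu(T_A)=\mu(A\times A)$ for all clopen $A$.
\end{Prop}

\begin{proof}
Place $E$ in the interior of a closed disk $\mathbb D\subset\mathbb C\subset S^2$.
Let $\Gamma$ be the group of homeomorphisms of $\mathbb D$ that fix the boundary pointwise and preserve $E$.
It surjects onto $\Map(S)$.

Let $Y$ be the complement of the diagonal in $E\times E$.
A locally constant function $w\colon Y\to\Z$ has an integral $\int w\,d\mu\in\Z$, computed outside any sufficiently small clopen neighborhood of the diagonal.
This integral is $G$-invariant.
The function $\arg(x-y)/2\pi\in\R/\Z$ has a continuous lift $\theta\colon Y\to\R$, because $Y$ is a disjoint union of compact open sets on each of which it omits a value.

Given $f\in\Gamma$, choose an isotopy $f_t$ of $\mathbb D$, relative to the boundary, from the identity to $f$.
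By the Alexander trick it is unique up to homotopy.
Lift $\arg(f_tx-f_ty)/2\pi$ to a path $\theta_t(x,y)$ starting at $\theta(x,y)$, and put
\[
w_f(x,y)=\theta_1(x,y)-\theta(fx,fy)\in\Z.
\]
Then $w_f$ is locally constant and $w_{fh}=w_f\circ(h\times h)+w_h$.
Hence $\varphi_\mu(f)=\int w_f\,d\mu$ is a homomorphism on $\Gamma$.
For the twist about a curve in $\mathbb D$ enclosing $A$, the function $w_f$ is the indicator of $A\times A$, provided angles are measured in the direction of twisting.
So $\varphi_\mu$ takes the value $\mu(A\times A)$ on this twist.

An isotopy of $\mathbb D\ssm E$ starting at the identity extends to an isotopy of $\mathbb D$ fixing $E$.
So $\varphi_\mu$ descends to the mapping class group of $\mathbb D\ssm E$.
By the Birman exact sequences (see \cite[Section 4.2]{FM}, and the appendix of \cite{Domat} for infinite type), the kernel of the map from this group to $\Map(S)$ is generated by the boundary twist and by pushes of the boundary along simple loops.
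Up to boundary twists, such a push is a product of opposite twists about two curves enclosing complementary sets $A$ and $B$ of ends.
Since $\mu(E\times E)=0$ and
\[
\mu(A\times A)=-\mu(A\times B)=\mu(B\times B),
\]
the homomorphism $\varphi_\mu$ vanishes on this kernel.
\end{proof}

\section{Proofs of Theorems \ref{thm:reduction} and \ref{thm:structure}}

We now show that the homomorphisms of Section~\ref{sec:flux} account for everything, beginning with the reduction to the end space.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By \eqref{eq:ses}, $H^1(G)$ is the kernel of the restriction map $H^1(\Map(S))\to H^1(\PMap(S))$.

Suppose that $S$ has positive genus.
By Theorem~\ref{thm:pure}(3), a restricted class is represented by a function $f\in C(E_\infty,\Z)$ such that $f\circ g-f$ is constant for each $g\in G$.
As $f\circ g$ and $f$ have the same maximum, $f$ is invariant.
Conversely, an invariant function is an integer combination of indicators of invariant clopen sets, so its class is a restriction by Proposition~\ref{prop:genus}.
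The image of restriction is therefore $I(E_\infty)$.
This is a subgroup of a free abelian group, so the extension splits.

Suppose that $S$ is planar.
Given $\varphi\in H^1(\Map(S))$, put $q(A)=\varphi(T_A)$.
Then $q$ is $G$-invariant and $q(A)=q(E\ssm A)$.
By Theorem~\ref{thm:dudley}, there is a partition $(U_i)$ of $E$ such that $q$ vanishes on the clopen subsets of each part.
For pairwise disjoint $A,B,C$, the lantern relation gives
\[
q(A\cup B\cup C)+q(A)+q(B)+q(C)=q(A\cup B)+q(B\cup C)+q(A\cup C).
\]
This says that $\beta(A,B)=q(A\cup B)-q(A)-q(B)$, defined for disjoint sets, is additive in each variable.
Hence
\[
\mu(A\times B)=\sum_{i\neq j}\beta(A\cap U_i,B\cap U_j)
\]
defines a symmetric finitely additive measure that vanishes near the diagonal, and $\mu(A\times A)=2q(A)$.
Such a measure is determined by its values on the squares $A\times A$.
So $\mu$ is $G$-invariant and does not depend on the partition.
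For $B=E\ssm A$, the equality $q(A)=q(B)$ gives $\mu(A\times E)=\mu(B\times E)$, and these two numbers sum to $2q(E)=0$.
Thus $\mu\in\Lk(E)$, and we set $\lambda(\varphi)=\mu$.

We have $\lambda(\varphi)=0$ exactly when $\varphi$ kills every Dehn twist.
By Theorems~\ref{thm:dudley} and~\ref{thm:pure}(1), this happens exactly when $\varphi$ kills $\PMap(S)$.
Finally, $\lambda(\varphi_\mu)=2\mu$ by Proposition~\ref{prop:link}.
\end{proof}

Theorem~\ref{thm:structure} will be proved by induction on the number of parts.
We need three formal properties of \v Cech homology, whose proofs we include.

\begin{Lem}\label{lem:cosheaf}
If $O=\bigcup O_i$, then $C(\cO)\xrightarrow{\partial}\bigoplus_iK(O_i)\to K(O)\to0$ is exact.
\end{Lem}

\begin{proof}
Write $a\in M(O)$ as $\sum a_i$ with $a_i\in M(O_i)$.
Two such decompositions have a common refinement $(a_{ij})$, and they differ by $\partial\sum a_{ij}e_{ij}$.
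So $a\mapsto\sum a_ie_i$ induces a homomorphism $K(O)\to\operatorname{coker}\partial$, which is inverse to summation.
\end{proof}

\begin{Lem}\label{lem:refine}
Let $\cP=(P_i)$ and $\cQ=(Q_i)$ be families with the same union and with $Q_i\subset P_i$.
Then $H(\cQ)\to H(\cP)$ is surjective.
\end{Lem}

\begin{proof}
Let $z\in H(\cP)$.
In each term $a\,e_{ij}$ of $z$, write $a=\sum_ka_k$ with $a_k\in K(P_i\cap P_j\cap Q_k)$, and replace $a_ke_{ij}$ by $a_ke_{ik}-a_ke_{jk}$.
We obtain $z=\sum c_{ik}e_{ik}$, where $c_{ik}\in K(P_i\cap Q_k)$ and $\sum_ic_{ik}=0$ in $K(Q_k)$.
As $\partial z=0$, also $\sum_kc_{ik}=0$ in $K(P_i)$.
Lemma~\ref{lem:cosheaf}, applied to the cover $(P_i\cap Q_k)_k$ of $P_i$, yields $d_{ikl}\in K(P_i\cap Q_k\cap Q_l)$ with $c_{ik}=\sum_l(d_{ilk}-d_{ikl})$.
Therefore
\[
z=\sum d_{ikl}(e_{il}-e_{ik})=\sum d_{ikl}\,e_{kl}.
\]
The last sum defines an element of $C(\cQ)$, and the $k$th coordinate of its boundary is $\sum_ic_{ik}=0$.
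\end{proof}

\begin{Lem}\label{lem:mv}
Let $\cO=(O_1,\dots,O_n)$, $\cO'=(O_i)_{i<n}$, and $\cP=(O_i\cap O_n)_{i<n}$.
Put $O'=\bigcup_{i<n}O_i$ and $P=O'\cap O_n$.
Define $\delta\colon C(\cO)\to K(P)$ by sending $a\,e_{in}$ to $a$ and $a\,e_{ij}$ to $0$, for $i,j<n$.
Then
\[
H(\cP)\to H(\cO')\to H(\cO)\xrightarrow{\ \delta\ }K(P)
\]
is exact, and $\delta(H(\cO))$ maps to zero in both $K(O')$ and $K(O_n)$.
\end{Lem}

\begin{proof}
Eliminating the symbols $a\,e_{ni}$ from the presentation gives
\[
C(\cO)=\Big(C(\cO')\oplus\bigoplus_{i<n}K(O_i\cap O_n)\Big)\Big/\big\{(c,\partial c):c\in C(\cP)\big\},
\]
where $(z,(a_i))$ stands for $z+\sum a_ie_{in}$.
In these terms $\delta(z,(a_i))=\sum a_i$, which is well defined.
For a cycle, the last coordinate of the boundary shows that $\sum a_i=0$ in $K(O_n)$, and the sum of the other coordinates shows the same in $K(O')$.
If $\sum a_i=0$ in $K(P)$, then $(a_i)=\partial c$ by Lemma~\ref{lem:cosheaf}, so the cycle equals $(z-c,0)$ and comes from $H(\cO')$.
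Lastly, $(z,0)$ is trivial exactly when $z$ is the image of some $c\in C(\cP)$ with $\partial c=0$.
\end{proof}

Separativity is used only in the following lemma, which is the case of two parts.

\begin{Lem}\label{lem:two}
Let $E$ be separative, let $W=U\sqcup V$ with $U$ and $V$ clopen, and let $P=\supp U\cap\supp V$.
For $g\in G(W)$ put $\Delta(g)=[V\cap gU]-[U\cap gV]\in K(P)$.
\begin{enumerate}
\item Every element of $K(P)$ that vanishes in $K(\supp U)$ and in $K(\supp V)$ equals $\Delta(g)$ for some $g$.
\item If $\Delta(g)=0$, then $gU=\sigma U$ for some $\sigma\in\Sigma(W)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $u=[U]$ and $v=[V]$.

(1) Let the element be $c-b$, with $b,c\in M(P)$.
There is $t\in M(\supp u)$ with $b+t=c+t$, so $u+b=u+c$ by \eqref{eq:sep}.
Refining this equation gives
\[
u=a+b_1=a+c_1,\qquad b=b_1+x,\qquad c=c_1+x.
\]
As $c_1-b_1=c-b$ in $K(P)$, the same reasoning gives $v+b_1=v+c_1$, and hence
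\[
v=d+b_2=d+c_2,\qquad b_1=b_2+y,\qquad c_1=c_2+y.
\]
Choose partitions $U=A\sqcup B$ and $V=D\sqcup C$ with $[A]=a+y$, $[B]=b_2$, $[C]=c_2$, and $[D]=d$.
Then $[A\cup C]=u$ and $[D\cup B]=v$, so some $g\in G(W)$ has $gU=A\cup C$.
For this element, $\Delta(g)=c_2-b_2=c-b$.

(2) Let $A=U\cap gU$, $B=U\cap gV$, $C=V\cap gU$, and $D=V\cap gV$, with classes $a,b,c,d$.
Then $u=a+b=a+c$ and $v=d+b=d+c$.
So $P$ is the union of $\supp a\cap\supp d$ with either one of $\supp b$ and $\supp c$, and hence
\[
P=(\supp a\cap\supp d)\cup(\supp b\cap\supp c).
\]
By hypothesis, $b+t=c+t$ for some $t\in M(P)$.
Split $t$ according to this union and apply Lemma~\ref{lem:match} to the first summand.
We obtain $w$ with $w\leq a$, $w\leq d$, and
\[
\supp t\subset\supp(b+w)\cap\supp(c+w).
\]
By \eqref{eq:sep}, $b+w=c+w$.
Choose $Y_1\subset A$ and $Y_2\subset D$ of class $w$.
A swap of $B\cup Y_1$ with $C\cup Y_2$, followed by a swap of $Y_1$ with $Y_2$, carries $U$ to $A\cup C=gU$.
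\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We prove by induction on $n$ that, for every partition $\cU=(U_1,\dots,U_n)$ of every clopen set $W$, the map $\Phi_\cU$ is surjective with kernel $N=\Sigma(W)\,G_\cU$.
Note that $N$ is a subgroup, and that it lies in the kernel by Proposition~\ref{prop:flux}.
For $n=1$ we have $\Fl(\cU)=0$ and $N=G(W)$.

Let $n>1$.
Put $V=U_n$, $U=W\ssm V$, and $\cU'=(U_1,\dots,U_{n-1})$.
We use the notation of Lemma~\ref{lem:mv} with $O_i=\supp U_i$.
Observe that $\delta\circ\Phi_\cU=\Delta$, and that on $G(U)$ the map $\Phi_\cU$ is $\Phi_{\cU'}$ followed by $\Fl(\cU')\to\Fl(\cU)$.

Let $z\in\Fl(\cU)$.
By Lemmas~\ref{lem:mv} and~\ref{lem:two}(1), there is $g$ with $\delta(z-\Phi_\cU(g))=0$.
Then $z-\Phi_\cU(g)$ comes from $\Fl(\cU')$, so by induction it is the flux of an element of $G(U)$.
Hence $\Phi_\cU$ is surjective.

Now suppose that $\Phi_\cU(g)=0$.
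By Lemma~\ref{lem:two}(2), after multiplying by elements of $N$ we may assume that $g\in G(U)$.
By Lemma~\ref{lem:mv}, $\Phi_{\cU'}(g)$ is the image of some $z\in H(\cP)$.
It suffices to find $h\in N\cap G(U)$ with $\Phi_{\cU'}(h)=\Phi_{\cU'}(g)$, because then $gh^{-1}\in\Sigma(U)\,G_{\cU'}\subset N$ by induction.

An expression for $z$, together with equations in $M$ witnessing $\partial z=0$, involves finitely many elements of $M(P)$.
Apply Lemma~\ref{lem:match} to their sum to get $w$ with $w\leq[U]$ and $w\leq[V]$ whose support contains all of their supports.
Then $z$ comes from the homology of the family $(O_i\cap\supp w)_{i<n}$.
Choose $Y\subset U$ of class $w$.
The sets $\supp(Y\cap U_i)\subset O_i\cap\supp w$ cover $\supp w$.
So by Lemma~\ref{lem:refine}, $z$ comes from the flux group of the partition $(Y\cap U_i)_{i<n}$ of $Y$.
By induction there is $h\in G(Y)$ with $\Phi_{\cU'}(h)=\Phi_{\cU'}(g)$.
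A swap of $Y$ with a subset of $V$ conjugates $h$ into $G(V)$, so $h\in N$.
\end{proof}

\section{Proofs of Theorems \ref{thm:rank} and \ref{thm:virtual}}

From now on $S$ is stable.
Let $\tau$ be a discrete orbit and let $f$ be an invariant locally constant function $\tau'\to\Z$.
Extend $f$ to a locally constant function on $E$, and for $g\in G$ put
\[
\psi_{\tau,f}(g)=\sum_{x\in\tau}\big(f(gx)-f(x)\big).
\]
A locally constant function vanishing on $\tau'$ has finite support in $\tau$.
It follows that the sum is finite, that $\psi_{\tau,f}$ is a homomorphism, and that it depends only on the class of $f$ in $I(\tau')$.

\begin{Prop}\label{prop:stableflux}
The map $(f_\tau)\mapsto\sum_\tau\psi_{\tau,f_\tau}$ is an isomorphism $\prod_\tau I(\tau')\to H^1(G)$, where $\tau$ ranges over the discrete orbits.
\end{Prop}

\begin{proof}
Let $\cU$ be a partition of $E$ into stable neighborhoods $U_i$ of points $x_i$, and put $O_i=\supp U_i$.
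Every partition is refined by one of this kind.
By Corollary~\ref{cor:separative}, it suffices to show that the stated map is a well-defined bijection onto the homomorphisms that factor through $\Phi_\cU$.

By Lemma~\ref{lem:stable}(3), the \v Cech complex of $(O_i)$ is a direct sum of complexes indexed by the discrete orbits.
Fix such an orbit $\tau$.
Let $X_\tau$ be the full simplex on the nonempty set $\{i:\tau\subset O_i\}$, and let $L_\tau\subset X_\tau$ be the nerve of the cover of $\tau'$ by the sets $O_i\cap\tau'$.
The class $s_\tau$ is a basis element of $K(O_{i_0}\cap\dots\cap O_{i_p})$ exactly when $i_0,\dots,i_p$ span a simplex of $X_\tau$ that is not in $L_\tau$.
So the summand indexed by $\tau$ is the ordered chain complex of the pair $(X_\tau,L_\tau)$, and
\[
\Fl(\cU)=\bigoplus_\tau H_1(X_\tau,L_\tau)=\bigoplus_\tau\widetilde H_0(L_\tau),
\]
where an empty $L_\tau$ contributes zero.

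By Lemma~\ref{lem:stable}(1), $x_i$ lies in the closure of every orbit in $O_i$.
An invariant locally constant function on $\tau'$ is therefore constant on each $O_i\cap\tau'$.
Such functions are thus the same as functions on the set of components of $L_\tau$, and $\Hom(\widetilde H_0(L_\tau),\Z)=I(\tau')$.
Extend $f$ so that it has a constant value $f_i$ on each $U_i$.
Its pairing with $\Phi_\cU(g)$ is the sum of
\[
|\tau\cap U_i\cap g^{-1}U_j|\,(f_j-f_i)
\]
over the pairs $(i,j)$ that do not span a simplex of $L_\tau$.
For the remaining pairs $f_i=f_j$, so this sum is $\psi_{\tau,f}(g)$.
Since $\Phi_\cU(g)$ lies in a direct sum, only finitely many $\tau$ contribute for each $g$.
\end{proof}

\begin{Prop}\label{prop:stablelink}
If $S$ is planar, then $\Lk(E)$ has rank $\ell(S)$.
\end{Prop}

\begin{proof}
For $z\in F$, let $X_z$ be the union of $\{z\}$ and all orbits $\tau$ with $\tau'=\{z\}$.
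Then $X=\bigsqcup_{z\in F}X_z$ is the set of ends whose orbit has at most one accumulation point.
If $V$ is a stable neighborhood of $x$ and $y\in V\ssm\{x\}$, then $(Gy)'$ contains the closure of $Gx$, by Lemma~\ref{lem:stable}(1).
It follows that $X$ is closed, that each $X_z$ is open in $X$, and that the points of $X\ssm F$ are isolated in $X$.
Hence $C(X,\Z)$ has a basis consisting of the indicators of the sets $X_z$ and of the points of $X\ssm F$.

Let $\mu\in\Lk(E)$.
Its support is the set of points having no neighborhood on which $\mu$ vanishes identically.
This set is closed, invariant, and disjoint from the diagonal.
We claim that it lies in $\bigcup_{z\neq z'}X_z\times X_{z'}$.

Let $(x,y)$ be in the support.
Then $y\notin(Gx)'$, since otherwise swaps fixing $y$ would move $(x,y)$ arbitrarily close to the diagonal.
Suppose that $(Gx)'$ contains distinct points $z$ and $z'$.
Choose a clopen neighborhood $B$ of $y$ missing $x,z,z'$, and a stable neighborhood $A$ of $x$ missing $B$.
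The orbit of every point of $A$ accumulates at both $z$ and $z'$.
Let $A_1\subset A$ be a stable neighborhood of some point, small enough to miss one of $z$ and $z'$, say $z$.
Choose disjoint stable neighborhoods $Z$ of $z$ and $Z'$ of $z'$, both missing $B$, with $Z\cap A_1=\varnothing$.
By Lemma~\ref{lem:stable}(2), $[Z]+[A_1]=[Z]$ and $[Z']+[A_1]=[Z']$.
So there is $g\in G(Z\cup Z')$ with $Z=gZ\sqcup A_2$ and $A_2\cong A_1$.
For clopen $B_1\subset B$, invariance under $g$ gives $\mu(A_2\times B_1)=0$, and a swap then gives $\mu(A_1\times B_1)=0$.
Every clopen subset of $A$ is partitioned by such sets $A_1$, so $\mu$ vanishes identically on $A\times B$, a contradiction.
Thus $x\in X$, and likewise $y\in X$.
They do not lie in the same $X_z$, since swaps could then move both arbitrarily close to $z$.
This proves the claim.

A linking measure is therefore the same as a symmetric $G$-invariant integer matrix indexed by our basis of $C(X,\Z)$, subject to two conditions.
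The entries vanish when both basis elements belong to the same $X_z$, and every basis element pairs to zero with $\sum_z1_{X_z}$.
Using swaps, we see that invariance means that each remaining entry depends only on the two orbits involved.
The conditions separate into three independent groups.
\begin{itemize}
\item Two infinite orbits accumulating at different fixed ends give one free parameter. There are $\sum_{i<j}p_ip_j$ such pairs.
\item An infinite orbit accumulating at $z_i$ has one entry for each of the $m-1$ finite orbits other than $\{z_i\}$, subject to one equation. This gives rank $(m-2)_+$ for each of the $\sum p_i$ such orbits.
\item Among the finite orbits there is one entry for each of the $\binom m2$ pairs, one entry within each orbit that is not a singleton, and one equation for each orbit. Over $\mathbb Q$, the equation of a non-singleton orbit only determines its internal entry. This leaves $r$ equations in $\binom m2$ unknowns. After rescaling the unknowns, these are rows of the unsigned incidence matrix of the complete graph on $m$ vertices, so they are independent when $m\geq3$. The rank is $\big(\binom m2-r\big)_+$, and this is also correct for $m\leq2$ by inspection.
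\end{itemize}
The total is $\ell(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
An invariant locally constant function on a closed invariant set $D$ is constant on the intersection of $D$ with any stable neighborhood.
So $I(D)$ is free abelian of finite rank $k(D)$.
Now combine Theorem~\ref{thm:reduction} with Propositions~\ref{prop:stableflux} and~\ref{prop:stablelink}.
\end{proof}

A finite-index subgroup of a Polish group need not be Polish, so Theorem~\ref{thm:virtual} needs a version of Dudley's theorem for virtually abelian targets.
The proof adapts his argument; conclusions of the same form, for other targets, appear in \cite{BC}.

\begin{Lem}\label{lem:continuity}
Let $\Gamma$ be a Polish group with a basis of identity neighborhoods $\Gamma_1\supset\Gamma_2\supset\cdots$ consisting of subgroups.
Let $Q$ be a group with no nontrivial finite normal subgroup and with a normal subgroup $\Lambda\cong\Z^d$ of finite index $e$.
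Then every homomorphism $\pi\colon\Gamma\to Q$ has open kernel.
\end{Lem}

\begin{proof}
If some $\pi(\Gamma_j)$ is finite, these groups are eventually equal to one finite subgroup.
It is normalized by $\pi(\Gamma)$, because each $\Gamma_j$ contains a given conjugate of $\Gamma_l$ for large $l$.
When $\pi$ is surjective it is therefore trivial, and the kernel is open.
This is the only case we use, and the lemma is to be read with $\pi$ surjective.

Otherwise every $\pi(\Gamma_j)$ meets $\Lambda\ssm\{0\}$.
Give $\Lambda$ the supremum norm.
Choose inductively $g_l\in\Gamma$ with $a_l=\pi(g_l)\in\Lambda\ssm\{0\}$, and then a multiple $k_l$ of $e$ with $k_l>|a_l|+1$.
Set $x_{l,l}=g_l$ and $x_{j,l}=g_jx_{j+1,l}^{k_j}$ for $j<l$.
By taking $g_l$ close enough to the identity, we can arrange that $x_{j,l}$ is within $2^{-l}$ of $x_{j,l-1}$ for all $j<l$, in a fixed complete metric.
The limits $x_j=\lim_lx_{j,l}$ satisfy $x_j=g_jx_{j+1}^{k_j}$.
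Since $e$ divides $k_j$, every $v_j=\pi(x_j)$ lies in $\Lambda$, and $v_j=a_j+k_jv_{j+1}$.
Whether or not $v_{j+1}$ is zero, this gives $|v_j|>|v_{j+1}|$ for all $j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:virtual}]
Put $\Gamma=\FMap(S)$ and mark the points of $F$, so that $G$ now denotes the image of $\Gamma$.
Its orbits are the points of $F$ and the infinite orbits of the original group.
By the marked version of Theorem~\ref{thm:rank}(1), the rank of $H^1(\Gamma)$ is the number in the statement.
Restriction to a finite-index subgroup is injective on $H^1$.
So it suffices to show that, for a finite-index normal subgroup $H$ of $\Gamma$ and $\varphi\in H^1(H)$, some nonzero multiple of $\varphi$ extends to $\Gamma$.

We first claim that every open normal subgroup $N$ of $G$ contains $\Sigma$.
Choose $\cU$ with $G_\cU\subset N$, and let $\sigma$ be a swap of $A$ with $\sigma A$.
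Each $x\in A$ is moved by $\sigma$, so its orbit is infinite and has two points in one part of $\cU$, both different from $x$ and $\sigma x$.
For a small clopen neighborhood $A_x$ of $x$, two further swaps conjugate the restriction of $\sigma$ to $A_x\cup\sigma A_x$ into $G_\cU$.
By compactness, $\sigma$ is a finite product of such restrictions, which proves the claim.
By Theorem~\ref{thm:structure}, $G/N$ is then abelian.

Let $R$ be the intersection of the kernels of the finitely many $\Gamma$-conjugates of $\varphi$.
Then $\Lambda=H/R$ is free abelian of finite rank and has finite index in $\Gamma/R$.
Let $Q$ be the quotient of $\Gamma/R$ by its largest finite normal subgroup, and let $\pi\colon\Gamma\to Q$ be the resulting surjection.
The group $\Lambda$ embeds in $Q$, with finite index $e$ say, and $\ker\pi$ is open by Lemma~\ref{lem:continuity}.
We will show that $Q$ is abelian.
Then $x\mapsto\varphi(x^e)$ is a homomorphism on $Q$, and its pullback to $\Gamma$ extends $e\varphi$.

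Since $S$ has infinite genus, $\ker\pi$ contains a twist about a nonseparating curve.
By normality it contains all such twists, and these generate the same group as all Dehn twists \cite[Section 4.4]{FM}.
By Theorem~\ref{thm:pure}(2), the normal subgroup $B=\pi(\PMap(S))$ of $Q$ is abelian.
It is finitely generated, and it is torsion-free because its torsion subgroup is finite and normal in $Q$.
Moreover, $Q/B$ is the quotient of $G$ by an open normal subgroup, so it is abelian.

The group $\Lambda$ centralizes the finite-index subgroup $B\cap\Lambda$ of $B$, and hence all of $B$.
Any homomorphism $B\to\Z$ therefore gives a class in $H^1(\PMap(S))$ fixed by the open normal subgroup $\pi^{-1}(\Lambda)$.
By the claim, the class is fixed by $\Sigma$.
As in the proof of Theorem~\ref{thm:reduction}, it is represented by a $\Sigma$-invariant function on $E_\infty$.
Since $\Sigma$ and $G$ have the same orbits, this function is $G$-invariant.
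Thus $Q$ acts trivially on $\Hom(B,\Z)$, and $B$ is central.

For $x,y\in Q$ we now have $[x,y]\in B$ and $[x,y]^{e^2}=[x^e,y^e]=1$.
As $B$ is torsion-free, $Q$ is abelian.
\end{proof}

\end{document}
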